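\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\heading}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\stmt}[1]{\par\medskip\noindent{\bf #1}.}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\begin{center}{\Large\bf Asymptotics in ASEP by Thinning}\end{center}

\begin{abstract}
Tracy and Widom showed that in the asymmetric simple exclusion process with
step initial condition a particle in the bulk has the limiting distribution
$F_2$. We give a short proof that starts from the definition of the process.
The number of particles to the left of a site has the law of the number of
survivors when a determinantal process, which does not depend on the
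asymmetry, is thinned by tossing coins. This gives upper and lower bounds,
valid at all times, in terms of finite Laguerre determinants. Their common
limit is found by dominated convergence on a circle. The two results of Tracy
and Widom on a fixed particle also follow.
\end{abstract}

\heading{I. Introduction}

In \cite{TW4} Tracy and Widom proved that the distribution function $F_2$ of
random matrix theory governs the fluctuations of the asymmetric simple
exclusion process (ASEP) with step initial condition. Johansson \cite{Jo} had
shown this for the totally asymmetric process (TASEP). Here we obtain the
theorem from an inequality that compares the two processes at any finite time.

The particles live on $\ZZ$. Each attempts unit jumps to the right at rate $p$
and to the left at rate $q=1-p$, and an attempt fails if its target is
occupied. At time zero the occupied sites are $1,2,\ldots$, and $x_m(t)$ is
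the position at time $t$ of the particle that started at $m$. Throughout,
$0\le p<q$ and
\[\gamma=q-p,\qquad \tau=p/q,\qquad
(\la;\tau)_n=\prod_{0\le j<n}(1-\la\tau^j)\quad(0\le n\le\infty).\]

The inequality has two ingredients. The first does not involve $p$. For an
integer $\alpha\ge0$ let $L_j^\alpha$ be the Laguerre polynomials, so that the
functions
\[\ell_j(y)=d_j\,y^{\alpha/2}e^{-y/2}L_j^\alpha(y),\qquad
d_j=\sqrt{j!/(j+\alpha)!},\]
are orthonormal on $(0,\infty)$. For $t>0$ put
\[\Pi_{jl}=\int_0^t\ell_j(y)\,\ell_l(y)\,dy\qquad(j,l\ge0).\]
With $\alpha=|m-n|$ define
\[G_{m,n}(t)=\det\big(\Pi_{jl}\big)_{0\le j,\,l<\min(m,n)},\]
which is to be 1 when $\min(m,n)\le0$.\footnote{This is the distribution
function of the largest eigenvalue in the Laguerre unitary ensemble. We do not
use this fact.} The second ingredient involves only $p$. It is the random
variable $Z=Z_1+Z_2+\cdots$, where the $Z_d$ are independent, take values in
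$\{0,1,\ldots\}$, and satisfy $\PP(Z_d\ge r)=\tau^{dr}$ for $r\ge1$. Thus
\[\EE Z=\sum_{d\ge1}\frac{\tau^d}{1-\tau^d}<\infty,\qquad
\PP(Z=0)=(\tau;\tau)_\infty.\]

\stmt{Theorem 1} Let $0\le p<q$. For all $m,n\ge1$ and $t>0$,
\[G_{m,n}(t)\ \le\ \PP\big(x_m(t/\gamma)\le m-n\big)\ \le\
\EE\,G_{m-Z,\,n-Z}(t).\]

When $p=0$ the two bounds agree and we recover Johansson's formula for TASEP.
In general they differ by a shift of the indices whose law does not depend on
$t$, and such a shift is invisible on the scale $t^{1/3}$. This leads to the
main result of \cite{TW4}, Theorem 3 there. Recall \cite{TW1} that $F_2(s)$ is
the determinant of $I-K_{\rm Airy}$ on $L^2(s,\infty)$, where
\[K_{\rm Airy}(u,u')=\int_0^\infty\Ai(u+v)\Ai(u'+v)\,dv.\]

\stmt{Theorem 2} Let $0\le p<q$ and $s\in\RR$, and write
\[\sigma=m/t,\qquad c_1=-1+2\sqrt\sigma,\qquad
c_2=\sigma^{-1/6}(1-\sqrt\sigma)^{2/3}.\]
Then, uniformly for $\sigma$ in compact subsets of $(0,1)$,
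\[\PP\left(\frac{x_m(t/\gamma)-c_1t}{c_2\,t^{1/3}}\le s\right)\to F_2(s)
\qquad(t\to\infty).\]

Sections II--IV contain the whole proof. In Section V we show that the other
two theorems of \cite{TW4} come from the same source.

\stmt{Theorem 3} Let $0<p<q$, fix $m$, and let $t\to\infty$.

\noindent(a) For each integer $x<m$,
\[\PP\big(x_m(t/\gamma)>x\big)\sim(\tau;\tau)_\infty\,
\frac{t^{2m-x-2}\,e^{-t}}{(m-1)!\,(m-x-1)!}.\]
(b) Let $\hat K_s$ be the operator on $L^2(-s,\infty)$ with kernel
\[\hat K(z,z')=\frac q{\sqrt{2\pi}}\,e^{-(p^2+q^2)(z^2+z'^2)/4+pq\,zz'}.\]
Then, with the integral taken over a large circle,\footnote{Contour integrals
carry the factor $1/2\pi i$, and circles centered at zero run
counterclockwise.}
\[\PP\left(\frac{x_m(t/\gamma)+t}{\sqrt{\gamma t}}\le s\right)\to
\int\frac{\det(I-\la\hat K_s)}{(\la;\tau)_m}\,\frac{d\la}\la.\]

The original proof of Theorem 2 begins with a Fredholm determinant found by
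the Bethe ansatz \cite{TW2,TW3}. It transforms the kernel several times and
then builds contours that avoid an infinite family of poles. Borodin, Corwin
and Sasamoto \cite{BCS} derived determinant formulas from duality (see also
\cite{Sch,IS}) and sketched the asymptotics. The closest work to ours, and the
simplest route to Theorem 2 that we know of, is that of Borodin and Olshanski
\cite{BO}. They discovered the identity that is Proposition 2 below. Their
proof starts from Borodin's matching \cite{B} of the stochastic six-vertex
model with Schur measures, which rests on the moment formulas of \cite{BP} and
on those for Macdonald measures. It then passes from the six-vertex model to
ASEP and from the Meixner ensemble to the discrete Laguerre ensemble. Theorem 2
is deduced by an asymptotic equivalence argument together with the edge limit
of \cite{Jo}.

Our proof needs no vertex model, no Schur or Macdonald measure and no passage
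between these models, and it quotes no result on ASEP or random matrices. It
uses only textbook identities, stated where they occur, and the continuity of
the Fredholm determinant in trace norm. Several of its steps are known, and are
proved here for completeness. Proposition 1 for distinct sites is in Borodin
and Corwin \cite{BC}, and we verify it by the method of \cite{BCS}, adding a
uniqueness argument that also covers equal sites. The passage to a Cauchy
determinant is as in \cite{TW3,B}. The determinantal process and its relation
to $G_{m,n}$ are from \cite{BO}. Lemma 2 is essentially Johansson's limit
theorem, proved by the familiar factorization into two Hilbert--Schmidt
operators (compare \cite{BBP}).

We have not found elsewhere the direct proof of Proposition 2, in which a
single differentiation in $t$ produces the Laguerre functions, or the thinning
of Lemma 1 and the inequality it implies.\footnote{The law of $Z$ is the
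$q$-geometric law, with parameter $\tau$. It also occurs as an independent
shift in the identities of \cite{IMS}.} The thinning is the main point. It
inverts the transform in Proposition 2 exactly, and so removes $\tau$ from the
problem before any asymptotic analysis is done.

\heading{II. Preliminaries}

After $r$ jumps there are at most $2r+1$ bonds across which a jump is
possible. So the process is a non-explosive Markov chain on a countable set.
Let $N_y$ be the number of particles in $(-\infty,y]$ at time $t/\gamma$. Then
$x_m(t/\gamma)\le y$ if and only if $N_y\ge m$. In this section $p>0$.

Define
\[\xi(z)=\frac{1-\tau z}{1-z},\qquad
\omega(z)=\frac z{1-z}-\frac{\tau z}{1-\tau z}
=\frac{p\,\xi(z)^{-1}+q\,\xi(z)-1}\gamma.\]
Let $C$ be the small circle around $z=1$ on which $|\xi(z)|=R$, described
{\it clockwise}. We fix $R\ge5$ so large that $C$ and its interior lie in the
annulus $\tau^{1/2}<|z|<\tau^{-1/2}$.

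\stmt{Proposition 1} For integers $y_1\le\cdots\le y_k$,
\begin{equation}\label{moment}
\EE\prod_{i=1}^k\big(\tau^{i-1}-\tau^{N_{y_i}}\big)
=\tau^{\binom k2}\int_{C^k}\prod_{i<j}\frac{z_i-z_j}{z_i-\tau z_j}\,
\prod_{i=1}^k\xi(z_i)^{y_i}e^{t\omega(z_i)}\,\frac{dz_i}{z_i}.
\end{equation}

\stmt{Proof} Let $W$ be the set of weakly increasing $y\in\ZZ^k$, and call
$y\in W$ {\it strict} if its coordinates are distinct. Write
$\Sigma y=y_1+\cdots+y_k$, and let $e_i$ be the unit vectors. We show that
either side $u(t,y)$ of (\ref{moment}) has the following properties for
$y\in W$.

\medskip
\noindent(i) If $y$ is strict,
$\gamma\,\partial_tu(y)=\sum_i\,[\,p\,u(y-e_i)+q\,u(y+e_i)-u(y)\,]$.

\noindent(ii) If $y_i=y_{i+1}$, then
$q\,u(y)-u(y-e_i)+p\,u(y-e_i-e_{i+1})=0$.

\noindent(iii) $u(0,y)=\prod_i(\tau^{i-1}-\tau^{\max(y_i,0)})$.

\noindent(iv) $u(t,y)=O(R^{\Sigma y})$, uniformly for bounded $t$.
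\medskip

{\it The left side.} Let $\eta_x=N_x-N_{x-1}\in\{0,1\}$. Only a jump between
$x$ and $x+1$ changes $N_x$. Since $q(1-\tau)=p(\tau^{-1}-1)=\gamma$, the
generator sends $\tau^{N_x}$ to
\[\gamma\,\tau^{N_x}(\eta_x-\eta_{x+1})
=p\,\tau^{N_{x-1}}+q\,\tau^{N_{x+1}}-\tau^{N_x}.\]
For strict $y$ a jump changes at most one factor of the product, and (i)
follows. For (ii) put $c=\tau^{i-1}$, $Q=\tau^{N_{y_i}}$ and
$Q'=\tau^{N_{y_i-1}}$. Using $q(1+\tau)=1$ we find
\[q(c-Q)(\tau c-Q)-(c-Q')(\tau c-Q)+p(c-Q')(\tau c-Q')
=q(Q-Q')(Q-\tau Q'),\]
which is zero in every configuration. Property (iii) is the step initial
condition. Finally, the product is bounded by 1 and vanishes unless
$x_1(t/\gamma)\le y_1$. This event has probability at most
$R^{ky_1}\,\EE R^{-kx_1(t/\gamma)}$. The first particle attempts a Poisson
number of jumps and $ky_1\le\Sigma y$, so (iv) holds.

{\it The right side.} Property (i) comes from the formula for $\omega$, and
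(iv) from $|\xi|=R$. Forming the combination in (ii) multiplies the integrand
by
\[q-\frac1{\xi(z_i)}+\frac p{\xi(z_i)\,\xi(z_{i+1})}
=\frac{\gamma\,(z_i-\tau z_{i+1})}{(1-\tau z_i)(1-\tau z_{i+1})}.\]
The integrand becomes antisymmetric in $z_i,z_{i+1}$, so the integral is zero.

For (iii) let $t=0$. If $y_1\le0$ the integrand is analytic in $z_1$ inside
$C$, and we get zero as required. Otherwise all $y_i\ge1$, and we evaluate the
$z_k$-integral by the residues outside $C$. The residue at $z_k=z_i/\tau$ is
analytic in $z_i$ inside $C$. Indeed, the factor $\xi(z_i/\tau)^{y_k}$ has a
zero of order $y_k\ge y_i$ at $z_i=1$, and the new denominators $z_j-z_i$
cancel against the Vandermonde product in the numerator. So this residue
integrates to zero. The residues at $0$ and $\infty$ together give the factor
$1-\tau^{y_k-k+1}$. Hence the right side is $\tau^{k-1}-\tau^{y_k}$ times the
same expression in $k-1$ variables, and (iii) follows by induction.

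{\it Uniqueness.} Now let $u$ be the difference of the two sides, and set
\[\mu(t)=\sup_{y\in W}R^{-\Sigma y}|u(t,y)|.\]
This is locally bounded by (iv). If $y$ is not strict, take the least $i$ with
$y_i=y_{i+1}$. Then all three points in (ii) belong to $W$, and so
\[R^{-\Sigma y}|u(t,y)|\le q^{-1}(R^{-1}+pR^{-2})\,\mu(t)\le\mu(t)/2.\]
Therefore $\mu(t)$ equals the supremum over strict $y$. By (i) and (iii),
\[\mu(t)\le k\gamma^{-1}(R+2)\int_0^t\mu(t')\,dt',\]
and Gronwall's inequality gives $\mu=0$.\qed

We shall use two classical formulas for the Laguerre polynomials. One is the
generating function
\begin{equation}\label{gf}
\sum_{j\ge0}L_j^\alpha(y)\,\zeta^j=(1-\zeta)^{-\alpha-1}e^{-y\zeta/(1-\zeta)}.
\end{equation}
The other is the sum $L_j^\alpha(y)=\sum_r\binom{j+\alpha}{j-r}(-y)^r/r!$. In
terms of the integral
\[A_{m,n}(y)=\int e^{yw}\,\frac{(1-w)^m}{w^n}\,\frac{dw}w\]
over a circle about zero, it says that
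\begin{equation}\label{A}
A_{j+\alpha,\,j}(y)=(-1)^jL_j^\alpha(y),\qquad
A_{j,\,j+\alpha}(y)=(-1)^jd_j^2\,y^\alpha L_j^\alpha(y).
\end{equation}

The matrix $\Pi$ is symmetric and $0\le\Pi\le I$. Hence \cite{So} there is a
random subset $X$ of $\{0,1,2,\ldots\}$ such that for all finite $S$
\begin{equation}\label{X}
\PP(S\subset X)=\det\Pi_S,
\end{equation}
where $\Pi_S=(\Pi_{jl})_{j,l\in S}$.\footnote{Here is a proof. A finite
section $\Pi'$ of $\Pi$ satisfies $0\le\Pi'<I$, so
$\Lambda=\Pi'(I-\Pi')^{-1}\ge0$. Give each subset $S$ of its index set the
weight $\det(I-\Pi')\det\Lambda_S$. With $B={\rm diag}(b_j)$, the weighted sum
of $\prod_{j\in S}(1+b_j)$ is
$\det(I+(I+B)\Lambda)\det(I-\Pi')=\det(I+B\Pi')$. So the weights form a
probability law satisfying (\ref{X}), and these laws are consistent as the
section grows.} This is a discrete Laguerre ensemble of \cite{BO}.

\stmt{Proposition 2} For $x=-\alpha\le0$ and all $\la$,
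\[\EE\,(\la;\tau)_{N_x}=\EE\prod_{j\in X}(1-\la\tau^j).\]

\stmt{Proof} Both products have expansions in $\la$ dominated by that of
$(-|\la|;\tau)_\infty$, so we may compare coefficients of $(-\la)^k$. On the
right the coefficient is $\sum_{|S|=k}\tau^{\Sigma S}\det\Pi_S$, where
$\Sigma S$ is the sum of the elements of $S$. On the left we use the
$\tau$-binomial theorem,
\begin{equation}\label{binom}
(\la;\tau)_N=\sum_{k\ge0}\frac{(-\la)^k}{(\tau;\tau)_k}
\prod_{i=1}^k(\tau^{i-1}-\tau^N)\qquad(0\le N\le\infty).
\end{equation}
So the coefficient there is (\ref{moment}), with all $y_i=x$, divided by
$(\tau;\tau)_k$.

Cauchy's determinant formula gives
\[\frac{\tau^{\binom k2}}{z_1\cdots z_k}\prod_{i<j}\frac{z_i-z_j}{z_i-\tau z_j}
=(1-\tau)^k\,\det\left(\frac1{z_i-\tau z_j}\right)
\prod_{i<j}\frac{z_j-\tau z_i}{z_j-z_i}.\]
The sum of the last product over all permutations of the variables is
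$(\tau;\tau)_k/(1-\tau)^k$.\footnote{See \cite[III, (1.4)]{M}. The sum is an
antisymmetric polynomial divided by the Vandermonde product, which has the same
degree, so it is constant. Taking $z_1\ll\cdots\ll z_k$ shows that it is the
generating function of permutations by inversions.} Also
$\xi(z)^xe^{t\omega(z)}=g(z)/g(\tau z)$, where
\[g(z)=(1-z)^\alpha e^{tz/(1-z)}.\]
After symmetrizing, the coefficient on the left is therefore
\begin{equation}\label{coef}
\frac1{k!}\int_{C^k}\det\left(\frac{g(z_i)}{g(\tau z_j)\,(z_i-\tau z_j)}\right)
dz_1\cdots dz_k.
\end{equation}

We expand the kernel in a Taylor series,
\[\frac{g(z)}{g(\tau z')\,(z-\tau z')}=\sum_{j\ge0}f_j(z)\,(\tau z')^j,\qquad
f_j(z)=\int_{|\zeta|=\sqrt\tau}\frac{g(z)}{g(\zeta)\,(z-\zeta)}\,
\frac{d\zeta}{\zeta^{j+1}}.\]
It converges geometrically on $C\times C$, since $|\tau z'|<\sqrt\tau<|z|$
there. By the Cauchy--Binet formula, applied first to the sum and then to the
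integral, (\ref{coef}) equals
\[\sum_{|S|=k}\tau^{\Sigma S}\det P_S,\qquad
P_{jl}=\int_Cf_j(z)\,z^l\,dz.\]

At $t=0$ the function $f_j$ is analytic inside $C$, so $P_{jl}=0$.
Differentiating in $t$ multiplies $g(z)/g(\zeta)$ by
$(z-\zeta)/((1-z)(1-\zeta))$, and the double integral splits:
\[\frac{dP_{jl}}{dt}=\int\frac{d\zeta}{(1-\zeta)\,g(\zeta)\,\zeta^{j+1}}\cdot
\int_C\frac{g(z)\,z^l}{1-z}\,dz.\]
The first factor is $L_j^\alpha(t)$ by (\ref{gf}). The substitution
$w=1/(1-z)$ turns the second into $(-1)^le^{-t}A_{l,\,l+\alpha}(t)$. By
(\ref{A}) their product is $(d_l/d_j)\,\ell_j(t)\,\ell_l(t)$. Thus
$P_{jl}=(d_l/d_j)\,\Pi_{jl}$, and $\det P_S=\det\Pi_S$.\qed

\heading{III. Proof of Theorem 1}

Let $0<\tau<1$, and for the moment let $X$ be any fixed subset of
$\{0,1,2,\ldots\}$. We visit the sites $0,1,2,\ldots$ in order and keep or
discard each one by the following rule.

\begin{quote}
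A site not in $X$ is discarded. A site in $X$ is kept with probability
$\tau^d$, where $d$ is the number of sites discarded so far.
\end{quote}

To carry this out we take, for each $d\ge0$, a sequence of coins showing heads
with probability $\tau^d$, all independent. A site of $X$ visited after exactly
$d$ discards is kept if the next unused coin of the $d$th sequence shows heads.
For $d\ge1$ let $Z_d$ be the number of heads before the first tail in the $d$th
sequence. Then $Z=\sum Z_d$ has the law described in the introduction.

Let $\nu$ be the number of sites kept, and $M$ the first site not in $X$.
Either may be infinite.

\stmt{Lemma 1} We have $M\le\nu\le M+Z$ and
$\EE\,(\la;\tau)_\nu=\prod_{j\in X}(1-\la\tau^j)$.

\stmt{Proof} While $d=0$ exactly $M$ sites are kept. For each $d\ge1$ at most
$Z_d$ are kept, since the first tail raises $d$. This proves the inequalities.

Let $\nu_j$ be the number of sites kept before $j$ is visited. If $j\notin X$
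then $\nu_{j+1}=\nu_j$. If $j\in X$ then $j$ is kept with probability
$\tau^{j-\nu_j}$, and keeping it multiplies $(\la;\tau)_{\nu_j}$ by
$1-\la\tau^{\nu_j}$. Given the past, the expected multiplier is
\[1-\tau^{j-\nu_j}\cdot\la\tau^{\nu_j}=1-\la\tau^j.\]
The identity follows by induction on $j$ and bounded convergence.\qed

\stmt{Proof of Theorem 1} Suppose first that $p>0$ and $x=m-n\le0$. Apply the
rule to the random set $X$ of (\ref{X}), with $\alpha=-x$ and with coins
independent of $X$. By Lemma 1 and Proposition 2,
$\EE(\la;\tau)_\nu=\EE(\la;\tau)_{N_x}$. The $k$th coefficient in
(\ref{binom}) is a polynomial in $\tau^N$ of degree exactly $k$. So the bounded
variables $\tau^\nu$ and $\tau^{N_x}$ have the same moments, and
\begin{equation}\label{law}
N_x\ \mbox{ has the same law as }\ \nu.
\end{equation}
It follows that
\[\PP(M\ge m)\le\PP(N_x\ge m)\le\PP(M\ge m-Z).\]
By (\ref{X}) we have $\PP(M\ge r)=G_{r,\,r+\alpha}(t)$ for every integer $r$.
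Since $Z$ is independent of $M$, this is the statement of the theorem.

Next, reflect the lattice about $1/2$ and exchange particles with vacancies.
This preserves the dynamics and the initial state. So for $x>0$ the variable
$N_x$ has the law of the number of vacancies in $[1-x,\infty)$, which is
$x+N_{-x}$. Hence
\begin{equation}\label{sym}
\PP(N_{m-n}\ge m)=\PP(N_{n-m}\ge n).
\end{equation}
The bounds are also symmetric in $m$ and $n$, so they hold for $m>n$.

Finally we let $p\to0$. The probability that the jumps made by time $t/\gamma$
form a prescribed finite sequence is continuous in $p\in[0,1/2)$. Summing over
sequences, we see that the probabilities of our event and of its complement are
both lower semicontinuous, and therefore continuous. Since $\PP(Z=0)\to1$, the
theorem holds for $p=0$.\qed

\heading{IV. Proof of Theorem 2}

It remains to find the limit of $G_{m,n}$. We write
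\[T=(\sqrt m+\sqrt n)^2,\qquad a=\sqrt{m/T},\qquad b=\sqrt{n/T},\qquad
\ep=(ab/T)^{1/3},\]
so that $a+b=1$.

\stmt{Lemma 2} Suppose $m,n\to\infty$ with $m/n$ bounded away from $0$ and
$\infty$, and $\ep\,(t-T)\to s$. Then $G_{m,n}(t)\to F_2(s)$.

\stmt{Proof} By orthonormality and (\ref{A}), after reversing the order of the
indices and conjugating by a diagonal matrix,
\[G_{m,n}(t)=\det\left(\delta_{jl}-\int_t^\infty e^{-y}A_{m-j,\,n-j}(y)\,
A_{n-l,\,m-l}(y)\,dy\right)_{1\le j,\,l\le\min(m,n)}.\]
(Interchanging $m$ and $n$ transposes the matrix.) Put $y=T+v/\ep$ and
$h=\ep/(ab)$. Define
\[U_j(v)=\ep^{-1}a^{j-m}\,b^{n-j+1}\,e^{-by}A_{m-j,\,n-j}(y),\]
and define $V_j(v)$ in the same way with $(m,a)$ and $(n,b)$ interchanged. The
integral in the determinant is then
\[(b/a)^{j-l}\;h\int_{\ep(t-T)}^\infty U_j(v)\,V_l(v)\,dv,\]
and the factor $(b/a)^{j-l}$ may be dropped. For $u>0$ let $U(u,v)=U_j(v)$ if
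$j=\lceil u/h\rceil\le\min(m,n)$ and $v>\ep(t-T)$, and let $U(u,v)=0$
otherwise. Define $V(u,v)$ likewise. These are real kernels of finite rank
operators from $L^2(\RR)$ to $L^2(0,\infty)$, and
\[G_{m,n}(t)=\det(I-UV^*).\]

We shall show that
\begin{equation}\label{limit}
U_j(v)\to\Ai(u+v)\quad\mbox{when }jh\to u,
\end{equation}
and that, with $v_0=|s|+1$,
\begin{equation}\label{bound}
U_j(v)=O(e^{-ajh-v/2})\quad\mbox{uniformly in $j$ and $v\ge-v_0$}.
\end{equation}
By symmetry the same holds for $V_j$, with $b$ in place of $a$. Dominated
convergence then shows that $U$ and $V$ tend in Hilbert--Schmidt norm to the
kernel $\Ai(u+v)\,{\bf 1}_{v>s}$. So $UV^*$ tends in trace norm to
$K_{\rm Airy}(u+s,u'+s)$ on $L^2(0,\infty)$, which gives the lemma.

In the integral defining $A_{m-j,\,n-j}$ we use the circle of radius
$r=be^{-\ep/b}$, parametrized by
\[w=b\,e^{-\ep\zeta/b},\qquad\zeta=1+i\theta,\qquad|\theta|\le\pi b/\ep.\]
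This gives
\begin{equation}\label{U}
U_j(v)=\frac1{2\pi}\int_{-\pi b/\ep}^{\pi b/\ep}e^{T\psi(w)}
\left(\frac{aw}{b(1-w)}\right)^{j}e^{v(w-b)/\ep}\,d\theta,
\end{equation}
where
\[\psi(w)=w-b+a^2\log\frac{1-w}a-b^2\log\frac wb,\qquad
\psi'(w)=-\frac{(w-b)^2}{w(1-w)}.\]
For fixed $\theta$ we have $w-b\sim-\ep\zeta$, and therefore
\[T\psi(w)\sim-\frac{T(w-b)^3}{3ab}\to\frac{\zeta^3}3,\qquad
\log\frac{aw}{b(1-w)}\sim-h\zeta.\]
So the integrand in (\ref{U}) tends to $e^{\zeta^3/3-(u+v)\zeta}$, whose
integral over $\theta\in\RR$ is $2\pi\Ai(u+v)$.

We now bound the three factors of the integrand. For small $\ep$ we have
$b-r\ge\ep/2$. Let $D=r-{\rm Re}\,w=r(1-\cos(\ep\theta/b))$, which is at least
a positive constant times $\ep^2\theta^2$. From $|1-w|^2=(1-r)^2+2D$ and
$\log(1+x)\le x$ we get
\[{\rm Re}\,\psi(w)-\psi(r)\le-D\left(1-\frac{a^2}{(1-r)^2}\right)
\le-D\,(b-r)\le-\ep D/2.\]
Since $T\psi(r)\to1/3$ and $T\ep^3=ab$, the first factor is
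$O(e^{-\delta\theta^2})$ for some $\delta>0$. Since $|1-w|\ge a$, the second
has modulus at most $(r/b)^j=e^{-ajh}$. Since ${\rm Re}\,(w-b)\le-\ep/2$ and
$|w-b|\le\ep|\zeta|$, the third has modulus at most
$e^{-(v+v_0)/2+v_0|\zeta|}$ for $v\ge-v_0$. These bounds prove (\ref{bound}),
and they justify the passage to the limit that gives (\ref{limit}).\qed

\stmt{Proof of Theorem 2} It is enough to prove convergence along any sequence
of pairs $(m,t)$ with $t\to\infty$ and $\sigma$ in a compact subset of $(0,1)$.
The event in the theorem is $x_m(t/\gamma)\le m-n$, where
\[n=m-\lfloor c_1t+c_2s\,t^{1/3}\rfloor
=(1-\sqrt\sigma)^2\,t-c_2s\,t^{1/3}+O(1).\]
Let $k=\lfloor t^{1/4}\rfloor$. By Theorem 1 and Markov's inequality its
probability lies between
\[G_{m,n}(t)\qquad\mbox{and}\qquad G_{m-k,\,n-k}(t)+\EE Z/k,\]
because $G_{m-r,\,n-r}(t)$ is at most 1 and nondecreasing in $r$, by (\ref{X}).
For both pairs $(m,n)$ and $(m-k,n-k)$ we have
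\[T=t-\frac{c_2s\,t^{1/3}}{1-\sqrt\sigma}+O(t^{1/4}),\qquad
\ep\sim\sigma^{1/6}(1-\sqrt\sigma)^{1/3}\,t^{-1/3}.\]
Thus $\ep\,(t-T)\to s$, and by Lemma 2 both bounds tend to $F_2(s)$.\qed

\heading{V. Proof of Theorem 3}

For (a) we may assume $x=-\alpha\le0$, by (\ref{sym}). By (\ref{law}) the
probability in question is $\PP(\nu<m)$. Let
\[\rho_j=\PP(j\notin X)=\int_t^\infty\ell_j(y)^2\,dy
\sim\frac{t^{2j+\alpha}\,e^{-t}}{j!\,(j+\alpha)!}.\]
We must show that $\PP(\nu<m)\sim(\tau;\tau)_\infty\,\rho_{m-1}$. If
$m-1\notin X$ and $Z=0$ then $\nu<m$, which gives the lower bound.

For the upper bound fix $r$. If $\nu<m$ then some site below $m$ is missing
from $X$. If $m-1$ is the only missing site below $m+r$, then $\nu<m$ requires
that $m,\ldots,m+r-1$ all be discarded, and this has conditional probability
$(\tau;\tau)_r$. By (\ref{X}) two distinct sites $j,l$ are both missing with
probability $\rho_j\rho_l-\Pi_{jl}^2\le\rho_j\rho_l$. Hence
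\[\PP(\nu<m)\le\sum_{j<m-1}\rho_j
+\rho_{m-1}\Big((\tau;\tau)_r+\sum_{j=m}^{m+r-1}\rho_j\Big)
=\rho_{m-1}\big((\tau;\tau)_r+o(1)\big).\]
Letting $r\to\infty$ proves (a).

For (b) take $x=-\alpha=\lfloor-t+s\sqrt{\gamma t}\rfloor$. The ratio
$(\la;\tau)_N/(\la;\tau)_m$ is a polynomial with constant term 1 when $N\ge m$,
and is $O(\la^{-1})$ at infinity when $N<m$. So over a large circle
\begin{equation}\label{inv}
\PP(N_x\ge m)=\int\frac{\EE\,(\la;\tau)_{N_x}}{(\la;\tau)_m}\,\frac{d\la}\la.
\end{equation}
In the variable $y'=(\alpha-y)/\sqrt\alpha$ the gamma law
$y^\alpha e^{-y}dy/\alpha!$ tends to the standard normal law, together with all
its moments. By Gram--Schmidt its orthonormal polynomials tend to those of the
normal law. Let $H_j$ be the latter multiplied by the square root of the normal
density. Since $(\alpha-t)/\sqrt\alpha\to-s\sqrt\gamma$,
\[\Pi_{jl}\to\int_{-s\sqrt\gamma}^\infty H_j(y')\,H_l(y')\,dy'.\]
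By Proposition 2 the numerator in (\ref{inv}) is
$\sum_S(-\la)^{|S|}\tau^{\Sigma S}\det\Pi_S$, and $0\le\det\Pi_S\le1$. It
therefore converges, uniformly on the circle, to $\det(I-\la H)$, where $H$
acts on $L^2(-s\sqrt\gamma,\infty)$ with kernel $\sum_j\tau^jH_j(y)H_j(y')$. By
Mehler's formula this kernel is
\[\frac1{\sqrt{2\pi(1-\tau^2)}}\,
\exp\left(-\frac{(1+\tau^2)(y^2+y'^2)-4\tau yy'}{4(1-\tau^2)}\right).\]
Since $1-\tau^2=\gamma/q^2$, the substitution $y=\sqrt\gamma\,z$,
$y'=\sqrt\gamma\,z'$ turns $H$ into $\hat K_s$.\qed

\end{document}
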